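\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rt}{\rho_{\rm thr}}
\newcommand{\Gy}{{\rm Gpc^{-3}\,yr^{-1}}}

\title{Universal bounds on the impact of compact binary confusion noise on tests of fundamental physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In next-generation gravitational-wave detectors, loud events will be observed on top of many faint inspirals. This confusion noise has been estimated to broaden constraints on modified gravity and environmental effects by $10$--$40\%$ ($70$--$110\%$) for a local binary neutron star merger rate of $320$ ($1700$)~$\Gy$. We prove that the Fisher error on any parameter of any signal grows at most by the factor $(1+R\rt^2/5B)^{1/2}$, where $R$ is the rate at which signals reach the detectors, $\rt$ is the detection threshold and $B$ is an effective bandwidth. The bound is sharp, holds for all mass and redshift distributions, and does not assume that the confusion noise is Gaussian. For $B=10$~Hz it limits the broadening to $2.1\%$ ($11\%$) at the rates above, and to $0.72\%$ at the GWTC-6.0 upper limit. We also bound the exact non-Gaussian Fisher matrix from both sides, the information lost to resolved signals, and the probability of a false violation of general relativity.
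\end{abstract}

\section{Introduction}

Cosmic Explorer (CE)~\cite{CE} and the Einstein Telescope (ET)~\cite{ET} will record gravitational-wave (GW) signals from a large fraction of the compact binaries that merge in the Universe. The loudest events in these next-generation (XG) detectors will be used to test general relativity (GR)~\cite{ppE} and to look for matter around the sources~\cite{env}.

Those events will not be alone in the data. A second signal can bias parameter estimation~\cite{Samajdar,Pizzati,Antonelli} and mimic a deviation from GR, although simulations suggest that such deviations average out over a catalog~\cite{HuVeitch,Dang}. Signals below the detection threshold add up to a confusion noise~\cite{RH,WuNitz}. Reali, Maselli and Berti~\cite{RMB}, building on Ref.~\cite{Reali22}, modeled the confusion noise from binary neutron stars (BNSs) as stationary and Gaussian. For a GW170817-like event they found that constraints on new physics broaden by $10$--$40\%$ at a local merger rate $R_0=320~\Gy$, and by $70$--$110\%$ at $R_0=1700~\Gy$.

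Johnson, Chatziioannou and Farr~\cite{JCF} later showed that too few signals share a time-frequency bin for their sum to be Gaussian. With a joint Fisher matrix for simulated overlapping signals, they found that errors on GR parameters typically grow by less than $1\%$. As they point out, that matrix is valid only if all signals have a large signal-to-noise ratio (SNR). It therefore does not describe the unresolved sources that make up the confusion noise.

In this work we treat the background as a Poisson process of signals and derive bounds that hold for every test at once. Our main result is that unresolved sources change the error on any parameter from $\sigma_0$ to $\sigma$, with
\begin{equation}
1\le\frac{\sigma}{\sigma_0}\le\sqrt{1+\epsilon}\,,\qquad \epsilon\equiv\frac{R\,\rt^2}{5B}\,.
\label{main}
\end{equation}
This excludes the broadening reported in Ref.~\cite{RMB}, and it covers the sources that the method of Ref.~\cite{JCF} cannot treat. We then bound how much an optimal analysis can gain, and how much is lost to resolved signals. Finally we control the non-Gaussian tails of the estimator. Cumulants of Poisson backgrounds have been studied before, for LISA searches~\cite{RacineCutler} and for the detection of stochastic backgrounds~\cite{Buscicchio}. To our knowledge, bounds that are uniform over populations and tests are new.

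The plan of the paper is as follows. Section~\ref{sec:conf} derives a ceiling on the confusion noise. Section~\ref{sec:setup} sets up the estimation problem, Sec.~\ref{sec:results} contains the results, and Sec.~\ref{sec:concl} discusses their limits. We set $G=c=1$. All of our numbers are evaluations of closed-form expressions; no simulations are used.

\section{Confusion noise}
\label{sec:conf}

\subsection{Theoretical framework}

The output of a network of detectors, labeled by $I$, is
\begin{equation}
s=h(\vec\theta)+n+\Delta H\,,\qquad \Delta H=\sum_j g_j\,.
\end{equation}
Here $h$ is the signal of interest, $n$ is the instrumental noise, and the $g_j$ are the signals whose optimal network SNR $\rho$ is below $\rt$. Resolved signals are assumed to be subtracted, except in Sec.~\ref{sec:resolved}. We make three assumptions:
\begin{itemize}
\item[(i)] The instrumental noise is stationary, Gaussian and independent between detectors, with power spectral densities (PSDs) $S_I(f)$.
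\item[(ii)] Background signals, resolved or not, arrive as a Poisson process of rate $R$, independent of $n$. Their other parameters, referred to an Earth-fixed frame, are drawn independently from an arbitrary fixed distribution.
\item[(iii)] Background binaries are isotropically oriented, nonprecessing and quadrupolar, and are observed in the long-wavelength limit. Their phase evolution is arbitrary.
\end{itemize}
These assumptions include the population of Ref.~\cite{RMB}. They place no restriction on $h$.

We take the data to be limited to a band of positive frequencies and periodic with a long period $T$. They then form a finite-dimensional real vector space, and $\int df$ stands for $T^{-1}$ times a sum over Fourier frequencies. None of the bounds depends on $T$. The inner product is
\begin{equation}
(a|b)=4\,{\rm Re}\sum_I\int\frac{\tilde a_I(f)\,\tilde b_I^*(f)}{S_I(f)}\,df\,,
\end{equation}
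so that $n$ is a standard normal vector and $\rho^2=(g|g)$. To each vector $a$ we assign a normalized spectrum and a bandwidth,
\begin{equation}
w_a(f)=\frac{4}{(a|a)}\sum_I\frac{|\tilde a_I(f)|^2}{S_I(f)}\,,\qquad B_a=\frac{1}{\max_f w_a(f)}\,.
\end{equation}
We denote by $B$ a lower bound on $B_g$ over the unresolved signals.

Let $g_t$ be $g$ delayed by a time $t$. Then $(a|g_t)={\rm Re}\int k(f)e^{2\pi ift}df$, where $k=4\sum_I\tilde a_I\tilde g_I^*/S_I$. The Cauchy--Schwarz inequality gives $|k|^2\le(a|a)(g|g)\,w_aw_g$. By Parseval's identity,
\begin{equation}
\int_0^T(a|g_t)^2\,dt=\frac12\int|k|^2df\le\frac{(a|a)(g|g)}{2B_g}\,.
\label{parseval}
\end{equation}

Let $\nu(dg)$ be the mean number of unresolved signals in $dg$. Rotating the polarization angle $\psi$ by $\pi/2$ reverses the sign of a signal. Hence $\nu$ is symmetric under $g\to-g$, and $\Delta H$ has zero mean. By Campbell's theorem~\cite{LastPenrose}, the $m$th cumulant of $(a|\Delta H)$ is
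\begin{equation}
\kappa_m=\int(a|g)^m\,\nu(dg)\,.
\label{campbell}
\end{equation}
The case $m=2$ defines the covariance operator $C$ of $\Delta H$. Equation~\eqref{parseval} gives
\begin{equation}
(a|Ca)=\int(a|g)^2\,\nu(dg)\le\frac{R}{2B}\;\overline{\rho^2\,\Theta(\rt-\rho)}\;(a|a)\,,
\label{Cbound}
\end{equation}
where the bar is an average over the population and $\Theta$ is the step function. The operator $C$ includes the correlations that the background induces between detectors.

\subsection{A ceiling on confusion noise}
\label{sec:ceiling}

For any network and any distribution of masses and distances,
\begin{equation}
\overline{\rho^2\,\Theta(\rt-\rho)}\le\frac25\,\rt^2\,.
\label{twofifths}
\end{equation}
To see this, fix all parameters except $x=|\cos\iota|$, where $\iota$ is the inclination. The variable $x$ is uniform on $[0,1]$. The two polarizations are in quadrature, so
\begin{equation}
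\rho^2=\rho_+^2\frac{(1+x^2)^2}{4}+\rho_\times^2x^2=\rho_{\rm f}^2\,q(x)\,,\qquad q(x)=\lambda\frac{(1+x^2)^2}{4}+(1-\lambda)x^2\,.
\end{equation}
Here $\rho_{\rm f}^2=\rho_+^2+\rho_\times^2$ is the face-on value and $\lambda=\rho_+^2/\rho_{\rm f}^2\in[0,1]$. Expanding both sides verifies the identity
\begin{align}
\Big(\frac13+\frac{2\lambda}{15}\Big)q(x)-\int_0^xq\,dx'={}&\frac{1-\lambda}{3}\,x^2(1-x)+\frac{\lambda^2}{30}(1-x^2)^2\nonumber\\
&+\frac{\lambda}{60}(1-x)\big[5(1-x)^2+x^2(3-2x+3x^2)\big]\,,
\end{align}
whose right-hand side is nonnegative on $[0,1]$. Since $q$ is increasing, the unresolved orientations form an interval from $0$ to some $x_0\le1$. If this interval is not empty, then $\rho_{\rm f}^2q(x_0)\le\rt^2$, and so
\begin{equation}
\int_0^{x_0}\rho^2\,dx\le\Big(\frac13+\frac{2\lambda}{15}\Big)\rt^2\,.
\end{equation}
The rotation $\psi\to\psi+\pi/4$ exchanges $\rho_+$ and $\rho_\times$, so $\lambda$ averages to $1/2$. This proves Eq.~\eqref{twofifths}. Together with Eq.~\eqref{Cbound} it gives the operator inequality
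\begin{equation}
0\le C\le\epsilon=\frac{R\,\rt^2}{5B}\,.
\label{ceiling}
\end{equation}
The same bound holds in each detector of the network. For sources with precession, eccentricity or higher harmonics, Eq.~\eqref{Cbound} gives Eq.~\eqref{ceiling} with $5$ replaced by $2$. The values of $\epsilon$ for independent populations add.

In one detector, $C$ is multiplication by $S_{\rm conf}/S_I$, where
\begin{equation}
S_{\rm conf}(f)=2R\;\overline{|\tilde g_I(f)|^2\,\Theta(\rt-\rho)}
\end{equation}
is the usual spectrum of a background of discrete sources (cf.~\cite{Phinney}). Thus $S_{\rm conf}/S_I\le\epsilon$ at every frequency.

\subsection{Rates and bandwidths}
\label{sec:inputs}

We use $\rt=12$, as in Ref.~\cite{RMB}. For the Madau--Dickinson star formation rate and a $1/t_d$ distribution of delay times, Table~II of Ref.~\cite{JCF} gives
\begin{equation}
R=4.6\times10^{-5}\,{\rm s^{-1}}\times\frac{R_0}{\Gy}\,.
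\label{rate}
\end{equation}
We consider $R_0=320$ and $1700~\Gy$. We also consider $108~\Gy$, the upper end of the GWTC-6.0 $90\%$ interval for BNSs~\cite{GWTC6}.

To estimate $B$ we neglect the rotation of the Earth during a background signal. In one detector we then have $w_g\propto f^{-7/3}/S_I$. The network spectrum is a convex combination of these functions, so its bandwidth is at least the smallest single-detector bandwidth. A simple noise model is
\begin{equation}
S_I(f)=S_0\big[1+(f_k/f)^6\big]\,.
\label{model}
\end{equation}
With $S_0=5\times10^{-50}\,{\rm Hz^{-1}}$ and $f_k=14.3$~Hz, it is within $15\%$ of the CE fit in Eq.~(3.7) of Ref.~\cite{Kastha} between $10$ and $500$~Hz. The spectrum $w_g$ peaks at $f_{\rm pk}=(11/7)^{1/6}f_k$. Extending the band to $(0,\infty)$, which changes the result by a few percent, we find
\begin{equation}
B=\frac{\pi}{6\sin(2\pi/9)}\,\frac{18}{11}\Big(\frac{11}{7}\Big)^{2/9}f_{\rm pk}=1.47f_{\rm pk}\,.
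\end{equation}
This is $23$~Hz for the CE fit. The three detectors of Ref.~\cite{RMB} have $f_{\rm pk}$ between $7$ and $12$~Hz, so we adopt $B=10$~Hz as our reference value.

A weaker estimate needs no noise model. If $S_I(f)\le S_I(f_{\rm pk})$ over the decade above the peak, integrating over that decade alone gives $B\ge\frac34(1-10^{-4/3})f_{\rm pk}$. This is at least $5$~Hz for $f_{\rm pk}\ge7$~Hz.

\section{Analytical setup}
\label{sec:setup}

Let $\beta$ be one of the parameters $\vec\theta$, for example a parametrized post-Einsteinian coefficient~\cite{ppE} or the density of the surrounding medium~\cite{env}. Without confusion noise the Fisher matrix is $\Gamma_{ij}=(\partial_ih|\partial_jh)$, and the marginalized error is $\sigma_0=[(\Gamma^{-1})^{\beta\beta}]^{1/2}$. Like Refs.~\cite{RMB,JCF}, we take $h$ to be loud enough for the linear-signal approximation. We compare two analyses.

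The \emph{standard analysis} ignores the background and minimizes $(s-h|s-h)$. Its error is $\Delta\theta^i=(\Gamma^{-1})^{ij}(\partial_jh|n+\Delta H)$~\cite{Antonelli}. Therefore
\begin{equation}
Z\equiv\frac{\Delta\beta}{\sigma_0}=(e|n)+(e|\Delta H)\,,\qquad e=\frac{(\Gamma^{-1})^{\beta j}\,\partial_jh}{\sigma_0}\,,\qquad(e|e)=1\,.
\label{Z}
\end{equation}
The source, the waveform model and the type of deviation enter only through the unit vector $e$. A bound that holds for all unit vectors holds for all tests. It also holds for a catalog fitted with a common $\beta$, because we may take $h$ to be the sum of its signals.

The \emph{optimal analysis} uses the exact likelihood $p(s-h)$, where
\begin{equation}
p(N)\propto\E_{\Delta H}\exp\big[-\tfrac12(N-\Delta H|N-\Delta H)\big]
\end{equation}
is the density of $N=n+\Delta H$, and $\E$ denotes an ensemble average. This is a global fit, marginalized over the number and parameters of the background sources. Differentiation gives $-\nabla\ln p=\E[n\,|\,N]$. By the law of total covariance, the exact Fisher matrix is
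\begin{equation}
\Gamma^{\rm ex}_{ij}=\big(\partial_ih\,\big|\,(1-M)\,\partial_jh\big)\,,\qquad M={\rm Cov}\big(\Delta H-\E[\Delta H\,|\,N]\big)\,,
\label{brown}
\end{equation}
where we used $n-\E[n\,|\,N]=-(\Delta H-\E[\Delta H\,|\,N])$. Equation~\eqref{brown} is a form of Brown's identity~\cite{Brown}. The operator $M$ is the covariance of what remains after the best possible subtraction of the background.

\section{Results}
\label{sec:results}

\subsection{Broadening of the constraints}

The two terms in Eq.~\eqref{Z} are independent and have zero mean. The standard analysis is therefore unbiased, and its root-mean-square error satisfies
\begin{equation}
\frac{\sigma^2}{\sigma_0^2}=1+(e|Ce)\le1+\epsilon\,.
\label{variance}
\end{equation}
This proves Eq.~\eqref{main}. The bound does not depend on the number of events in a catalog, which accounts at linear order for the averaging seen in Refs.~\cite{HuVeitch,Dang}.

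The constant in $\epsilon$ cannot be improved under assumptions (i)--(iii). Take one detector and a population with a common spectrum $w_g$, and place each source at the distance where $\rho_{\rm f}=\rt$. Then Eq.~\eqref{twofifths} is an equality. If $e$ is concentrated at $f_{\rm pk}$, so are Eqs.~\eqref{parseval} and \eqref{variance}. Realistic populations and tests lie below this worst case.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$R_0~[\Gy]$ & Ref.~\cite{RMB} & $B=5$~Hz & $B=10$~Hz & $B=20$~Hz\\
\hline
108 & -- & $\le1.5\%$ & $\le0.72\%$ & $\le0.36\%$\\
320 & $10$--$40\%$ & $\le4.2\%$ & $\le2.1\%$ & $\le1.1\%$\\
1700 & $70$--$110\%$ & $\le21\%$ & $\le11\%$ & $\le5.5\%$\\
\hline
\end{tabular}
\caption{Broadening $\sigma/\sigma_0-1$ caused by unresolved BNSs. The second column is the earlier estimate for a GW170817-like event. The last three columns follow from Eqs.~\eqref{main} and \eqref{rate}, and apply to every parameter of every loud signal.}
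\label{tab}
\end{table}

Table~\ref{tab} shows that the earlier estimates exceed the bound even for $B=5$~Hz. The disagreement is already present in the PSD. At the highest rate, Ref.~\cite{RMB} finds peak ratios $S_{\rm conf}/S_I\simeq20$--$50$, while Eq.~\eqref{ceiling} allows at most $0.46$. The PSD used there is proportional to the duration of $h$~\cite{Reali22}. For a stationary background, $\E|\Delta\tilde H|^2=TS_{\rm conf}/2$ grows with the length of the segment, but $S_{\rm conf}$ does not. This suggests that the difference lies in the normalization of the PSD, although we have not examined the original computation. In particular, $(e|Ce)=\int w_e\,(S_{\rm conf}/S_I)\,df$ in one detector, so the broadening depends on the spectrum of $e$ and not on its duration.

\subsection{The exact Fisher matrix}

A global fit has been suggested as a way to reduce the broadening~\cite{RMB}. Let $C_*$ be the covariance of the signals with $\rho<\rho_*$, for any $\rho_*\le\rt$. We show that
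\begin{equation}
\frac{C_*}{1+R\sinh(\rho_*^2)/(5B)}\le M\le\frac{C}{1+C}\,.
\label{sandwich}
\end{equation}

The upper bound expresses the classical fact that Gaussian noise is least favorable at fixed covariance~\cite{Stam}. The linear estimate $C(1+C)^{-1}N$ of $\Delta H$ has error covariance $C(1+C)^{-1}$, and the conditional mean does at least as well. It follows that $\Gamma/(1+\epsilon)\le\Gamma^{\rm ex}\le\Gamma$. Hence Eq.~\eqref{main} also holds for the errors computed from the exact Fisher matrix.

For the lower bound we follow the strategy of Weinstein and Weiss~\cite{WW}, which requires a random variable with zero conditional mean. Fix a vector $a$, and set $X=(a|\Delta H)$, $u(g)=(a|g)\,\Theta(\rho_*-\rho)$ and $v=(a|C_*a)$. Define
\begin{equation}
Y=\sum_ju(g_j)-\int u(g)\,e^{(n|g)-(g|g)/2}\,\nu(dg)\,.
\end{equation}
For any bounded function $\Phi$, the Mecke formula for Poisson processes~\cite{LastPenrose} and a shift of the Gaussian variable $n$ give
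\begin{align}
\E\Big[\Phi(N)\sum_ju(g_j)\Big]&=\int u(g)\,\E\,\Phi(N+g)\,\nu(dg)\nonumber\\
&=\int u(g)\,\E\big[\Phi(N)\,e^{(n|g)-(g|g)/2}\big]\,\nu(dg)\,.
\end{align}
Thus $\E[Y|N]=0$. The two terms in $Y$ are independent, and both have zero mean because $u$ is odd. Therefore $\E[XY]=v$, and
\begin{equation}
\E\,Y^2=v+\iint u(g)\,u(g')\sinh[(g|g')]\,\nu(dg)\,\nu(dg')\,,
\label{Y2}
\end{equation}
where the even part of $e^{(g|g')}$ has dropped out by symmetry.

Put $r=\rho_*^2$ and $\epsilon_*=Rr/5B$, so that $C_*\le\epsilon_*$ by Eq.~\eqref{ceiling}. The linear term of the hyperbolic sine contributes $(C_*a|C_*a)\le\epsilon_*v$ to Eq.~\eqref{Y2}. For the remainder we use $|\sinh y-y|\le y^2(\sinh r-r)/r^2$ for $|y|\le r$, together with $2|u(g)u(g')|\le u(g)^2+u(g')^2$. The remainder is then at most
\begin{equation}
\frac{\sinh r-r}{r^2}\int u(g)^2\,(g|C_*g)\,\nu(dg)\le\epsilon_*v\,\frac{\sinh r-r}{r}\,.
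\end{equation}
Hence $\E Y^2\le v\,(1+\epsilon_*\sinh r/r)$. Finally, the Cauchy--Schwarz inequality gives
\begin{equation}
v^2=\big(\E\big[(X-\E[X|N])\,Y\big]\big)^2\le(a|Ma)\,\E Y^2\,,
\end{equation}
which completes the proof of Eq.~\eqref{sandwich}.

Taking $\rho_*=\rt$ shows that $M=C+O(R^2)$ as $R\to0$. Equation~\eqref{main} is therefore sharp to first order in $R$ even for the optimal analysis. At realistic rates the lower bound is useful only for faint sources. For $R_0=320~\Gy$, $B=10$~Hz and $\rho_*=2.5$ it gives $M\ge0.92\,C_*$, so no global fit can remove an appreciable part of their contribution.

\subsection{Resolved signals}
\label{sec:resolved}

We now drop the assumption that resolved signals are perfectly subtracted. Let $A\ge0$ be an operator that commutes with time translations, with eigenvalues $A_k$ and orthonormal eigenvectors $a_k$. Applying Eq.~\eqref{parseval} to each $a_k$ gives, for a unit vector $e$,
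\begin{equation}
(e|Ae)=\frac1T\int_0^T\sum_kA_k\,(a_k|e_t)^2\,dt\le\frac{\tr A}{2TB_e}\,.
\label{trace}
\end{equation}
This turns a count of the total information lost into a bound for each test. We use it in two ways.

First, suppose that each resolved background signal has $n_p$ parameters and is linearized, as in Ref.~\cite{JCF}. Let $P$ be the projector onto the span of the derivatives of these signals. Marginalizing over their parameters replaces $\Gamma_{ij}$ by $(\partial_ih|(1-P)\partial_jh)$. The operator $\E P$ commutes with time translations, and its trace is at most $n_pRT$. Therefore
\begin{equation}
\E\,(e|Pe)\le\frac{n_pR}{2B_e}\,.
\label{resolved}
\end{equation}
The counting of projected dimensions goes back to Cutler and Harms~\cite{CutlerHarms}. Equation~\eqref{resolved} makes it an inequality for each direction $e$, with nearly degenerate pairs of signals included.

To convert it into an error, complete $e_1=e$ to an orthonormal basis $e_i$ of the span of the $\partial_ih$, and set $L_{ij}=(e_i|Pe_j)$. The first coordinate in this basis is $\beta/\sigma_0$, and the Fisher matrix is $1-L$. Resolved and unresolved signals are independent Poisson processes, so Eq.~\eqref{variance} applies to the joint fit for each resolved catalog. Whenever $\tr L<1$,
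\begin{equation}
\frac{\sigma^2}{\sigma_0^2}\le(1+\epsilon)\,[(1-L)^{-1}]_{11}\le(1+\epsilon)\Big(1+\frac{L_{11}}{1-\tr L}\Big)\,.
\label{combined}
\end{equation}
The mean of each $L_{ii}$ is bounded by Eq.~\eqref{resolved}. For example, $n_p=12$, $R_0=108~\Gy$ and $B_e=10$~Hz give $\E L_{11}\le0.003$, in line with the subpercent effect found numerically in Ref.~\cite{JCF}.

Second, we can avoid both the threshold and the linearization of the background. Let $\Delta H$ contain \emph{all} background signals, with $\overline{\rho^2}$ finite. Choose a fixed list of $KRT$ waveforms, arrival times included, so that there are $K$ entries per expected merger. Let $D$ be the population mean of the squared distance from a signal to its nearest entry. Then the exact loss in Eq.~\eqref{brown} obeys
\begin{equation}
(e|Me)\le\frac{R}{B_e}\Big[1+\frac D2+\ln(1+K)\Big]\,.
\label{entropy}
\end{equation}

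To prove this, let ${\cal I}(\gamma)$ be the mutual information between $\Delta H$ and $\sqrt\gamma\,\Delta H+n$. Guo, Shamai and Verd\'u~\cite{GSV} showed that $2\,d{\cal I}/d\gamma$ equals the minimum mean-square error in estimating $\Delta H$. This error does not increase with $\gamma$, so $\tr M\le2{\cal I}(1)$. Let $\hat H$ be the sum of the entries nearest to the $g_j$. By the chain rule, ${\cal I}(1)$ is at most the entropy of $\hat H$ plus the mutual information conditional on $\hat H$. The latter is at most half the total variance of $\Delta H-\hat H$, and that variance is $RTD$ by Campbell's theorem. The former is at most the entropy of $KRT$ occupation numbers with total mean $RT$. This is largest for independent geometric variables of mean $1/K$, for which it equals
\begin{equation}
RT\,\big[K\ln(1+1/K)+\ln(1+K)\big]\le RT\,\big[1+\ln(1+K)\big]\,.
\end{equation}
Equation~\eqref{trace} with $A=M$ now gives Eq.~\eqref{entropy}.

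The marginalized error follows as in Eq.~\eqref{combined}, with $P$ replaced by $M$ and without the factor $1+\epsilon$. The loudness and complexity of the background enter only through the logarithm of the list size. Even if $K=10^{30}$ were needed to reach $D=1$, the rate and bandwidth used above would give $(e|Me)\le0.036$.

\subsection{False violations of general relativity}
\label{sec:tails}

A small variance does not exclude rare large shifts. If GR is correct, the standard analysis reports a $5\sigma$ violation when $|Z|>5$. Let $Q$ be the upper tail of the normal distribution, and let $X=(e|\Delta H)$. Then
\begin{equation}
{\rm Prob}(|Z|>5)=\E F(X)\,,\qquad F(y)=Q(5-y)+Q(5+y)\,,
\end{equation}
with $F(0)=5.7\times10^{-7}$. The ratio $[F(y)-F(0)]/y^2$ peaks near $y=5.9$ and is below $0.0235$. The ratio $[F(y)-F(0)]/(y^2+y^6)$ peaks near $y=4.1$ and is below $3.9\times10^{-5}$. The odd cumulants of $X$ vanish, so $\E X^6=\kappa_6+15\kappa_4\kappa_2+15\kappa_2^3$. Moreover $\kappa_2\le\epsilon$, and $\kappa_4^2\le\kappa_2\kappa_6$ by Eq.~\eqref{campbell}. We obtain
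\begin{align}
{\rm Prob}(|Z|>5)&\le F(0)+0.0235\,\epsilon\,,\label{tail2}\\
{\rm Prob}(|Z|>5)&\le F(0)+3.9\times10^{-5}\big(\epsilon+\kappa_6+15\,\epsilon^{3/2}\kappa_6^{1/2}+15\,\epsilon^3\big)\,.\label{tail6}
\end{align}

The first bound needs no further input. The second requires $\kappa_6$, which is limited because a single vector $e$ cannot match chirps of many different masses. To make this quantitative, we take $T\to\infty$ and model the background signals as leading-order inspirals on a common band, with constant antenna patterns. The vector $e$ remains arbitrary. The Fourier phase of a background signal is
\begin{equation}
\phi+2\pi\big[ft+\tau\chi(f)\big]\,,\qquad\chi(f)=\tfrac35f_r^{8/3}f^{-5/3}\,,
\end{equation}
where $\phi$ is uniform and $\tau$ is the time to merger from $f_r=10$~Hz. We assume that $\tau$ is independent of the angles, with probability density at most $1/\Delta\tau$. Then, for every unit vector $e$,
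\begin{equation}
\kappa_6\le\frac{15}{8}\,\frac{R\,\rt^6\,W}{\Delta\tau}\,,\qquad W=\max_{g,f}\frac{w_g(f)^3}{\chi''(f)}\,.
\label{kappa6}
\end{equation}

This rests on a Fourier restriction estimate for the curve $(f,\chi(f))$. Such estimates are classical~\cite{Sjolin}, and we obtain an explicit constant by the convolution method used by Foschi~\cite{Foschi}. Fix the angles and write $w=w_g$. As in the derivation of Eq.~\eqref{parseval}, we have $(e|g)=\rho\,{\rm Re}[e^{i\phi}z(t,\tau)]$ with
\begin{equation}
z(t,\tau)=\int b(f)\,w(f)\,e^{2\pi i[ft+\tau\chi(f)]}\,df\,,\qquad\int|b|^2w\,df\le1\,.
\end{equation}
The mean of $\cos^6\phi$ is $5/16$, so it suffices to show that $\iint|z|^6\,dt\,d\tau\le6W$.

For each point $(y_1,y_2)$ define the measure
\begin{equation}
d\mu=\delta\Big(y_1-\sum_{i=1}^3f_i\Big)\,\delta\Big(y_2-\sum_{i=1}^3\chi(f_i)\Big)\prod_{i=1}^3w(f_i)\,df_i\,,
\end{equation}
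and let $G(y_1,y_2)$ be its total mass. The function $z^3$ is the two-dimensional Fourier transform of $\int\prod_ib(f_i)\,d\mu$. The Plancherel and Cauchy--Schwarz relations give
\begin{equation}
\iint|z|^6\,dt\,d\tau\le\iint G\,\Big[\int\prod_i|b(f_i)|^2\,d\mu\Big]\,dy_1dy_2\le\sup G\,.
\end{equation}

Order the frequencies as $f_1<f_2<f_3$. Since $\chi$ is strictly convex, the two constraints determine at most one pair $(f_1,f_3)$ for each $f_2$. If $\Omega$ is the set of $f_2$ for which such a pair exists, then
\begin{equation}
G=6\int_\Omega\frac{w(f_1)w(f_2)w(f_3)}{\chi'(f_3)-\chi'(f_1)}\,df_2\le6W\int_\Omega\frac{[\chi''(f_1)\chi''(f_2)\chi''(f_3)]^{1/3}}{\chi'(f_3)-\chi'(f_1)}\,df_2\,.
\label{G}
\end{equation}
Every solution has $\Omega\subset[f_1,f_3]$. Indeed, a triple with the same sum and with its middle element outside $[f_1,f_3]$ would strictly majorize $(f_1,f_2,f_3)$, and would have a larger $\sum_i\chi(f_i)$. In addition,
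\begin{equation}
[\chi''(f_1)\chi''(f_3)]^{1/3}\int_{f_1}^{f_3}(\chi'')^{1/3}\,df\le\chi'(f_3)-\chi'(f_1)\,.
\end{equation}
To check this, rescale so that $\chi''=f^{-11/3}$, $f_1=e^{-y}$ and $f_3=e^{y}$. The two sides become $2\sinh(\alpha y)/\alpha$ with $\alpha=2/9$ and $\alpha=8/3$, and this expression increases with $\alpha$. The last integrand in Eq.~\eqref{G} is thus at most $\chi''(f_2)^{1/3}/\int_\Omega(\chi'')^{1/3}df$. Hence $G\le6W$, which proves Eq.~\eqref{kappa6}.

For the noise model \eqref{model}, $W=0.165\,f_k^{2/3}f_r^{-8/3}$, or $2.1\times10^{-3}\,{\rm s^2}$ for CE. A typical BNS has $\tau\simeq330$~s at redshift $1$ and $\tau\simeq100$~s at redshift $3$, so we take $\Delta\tau=200$~s as an illustration. For $R_0=108$ ($320$)~$\Gy$ this gives $\kappa_6\le0.30$ ($0.87$). With $B=20$~Hz, Eq.~\eqref{tail6} then gives
\begin{equation}
{\rm Prob}(|Z|>5)\le1.3\times10^{-5}\quad(3.8\times10^{-5})\,.
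\end{equation}
Equation~\eqref{tail2}, which assumes nothing about the phase evolution or the masses, gives $1.7\times10^{-4}$ ($5.0\times10^{-4}$). These bounds apply to any one test, whether it uses a single event or a whole catalog.

\section{Conclusions}
\label{sec:concl}

The effect of unresolved binaries on parameter estimation is limited by one number, $\epsilon=R\rt^2/5B$. The variance of any parameter grows by at most a fraction $\epsilon$, even if the analysis ignores the background. For $B=10$~Hz, the broadening of $10$--$40\%$ ($70$--$110\%$) found in Ref.~\cite{RMB} is replaced by a ceiling of $2.1\%$ ($11\%$). The ceiling is $0.72\%$ for BNS rates within the GWTC-6.0 interval. We have also shown that the faintest sources cannot be removed by any global fit, and we have bounded the cost of resolved signals with and without linearizing them.

Several limits should be kept in mind. The inequalities are exact under the stated assumptions, but their numerical values depend on our estimates of $R$, $B$, $B_e$ and $\Delta\tau$. For example, Ref.~\cite{JCF} finds a value of $R$ nearly three times larger if mergers follow star formation without delay. Statements about the standard estimator use the linear-signal approximation and a threshold on the optimal SNR, so they do not cover higher-order biases or selection effects in very large catalogs. Equation~\eqref{kappa6} is proved only for leading-order background waveforms. Our tail bounds also remain above the Gaussian value, so they do not show that a nominal $5\sigma$ result keeps its full significance.

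Ref.~\cite{RMB} concluded that waveform systematics, rather than confusion noise, will limit tests of fundamental physics with XG detectors. Our bounds support that conclusion by a much wider margin, and they can be evaluated for a new detector design without simulating the background.

\begin{thebibliography}{99}
\bibitem{CE} D. Reitze et al., Bull. Am. Astron. Soc. {\bf 51}, 035 (2019).
\bibitem{ET} M. Punturo et al., Class. Quantum Grav. {\bf 27}, 194002 (2010).
\bibitem{ppE} N. Yunes and F. Pretorius, Phys. Rev. D {\bf 80}, 122003 (2009).
\bibitem{env} V. Cardoso and A. Maselli, Astron. Astrophys. {\bf 644}, A147 (2020).
\bibitem{Samajdar} A. Samajdar, J. Janquart, C. Van Den Broeck and T. Dietrich, Phys. Rev. D {\bf 104}, 044003 (2021).
\bibitem{Pizzati} E. Pizzati, S. Sachdev, A. Gupta and B. S. Sathyaprakash, Phys. Rev. D {\bf 105}, 104016 (2022).
\bibitem{Antonelli} A. Antonelli, O. Burke and J. R. Gair, Mon. Not. R. Astron. Soc. {\bf 507}, 5069 (2021).
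\bibitem{HuVeitch} Q. Hu and J. Veitch, Astrophys. J. {\bf 945}, 103 (2023).
\bibitem{Dang} Y. Dang et al., arXiv:2311.16184.
\bibitem{RH} T. Regimbau and S. A. Hughes, Phys. Rev. D {\bf 79}, 062002 (2009).
\bibitem{WuNitz} S. Wu and A. H. Nitz, arXiv:2209.03135.
\bibitem{RMB} L. Reali, A. Maselli and E. Berti, arXiv:2307.01264.
\bibitem{Reali22} L. Reali et al., arXiv:2209.13452.
\bibitem{JCF} A. D. Johnson, K. Chatziioannou and W. M. Farr, arXiv:2402.06836.
\bibitem{RacineCutler} \'E. Racine and C. Cutler, Phys. Rev. D {\bf 76}, 124033 (2007).
\bibitem{Buscicchio} R. Buscicchio et al., arXiv:2209.01400.
\bibitem{LastPenrose} G. Last and M. Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017).
\bibitem{Phinney} E. S. Phinney, arXiv:astro-ph/0108028.
\bibitem{GWTC6} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2612.23189.
\bibitem{Kastha} S. Kastha, A. Gupta, K. G. Arun, B. S. Sathyaprakash and C. Van Den Broeck, arXiv:1809.10465.
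\bibitem{Brown} L. D. Brown, Ann. Math. Statist. {\bf 42}, 855 (1971).
\bibitem{Stam} A. J. Stam, Inf. Control {\bf 2}, 101 (1959).
\bibitem{WW} E. Weinstein and A. J. Weiss, IEEE Trans. Inf. Theory {\bf 34}, 338 (1988).
\bibitem{CutlerHarms} C. Cutler and J. Harms, Phys. Rev. D {\bf 73}, 042001 (2006).
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, IEEE Trans. Inf. Theory {\bf 51}, 1261 (2005).
\bibitem{Sjolin} P. Sj\"olin, Studia Math. {\bf 51}, 169 (1974).
\bibitem{Foschi} D. Foschi, J. Eur. Math. Soc. {\bf 9}, 739 (2007).
\end{thebibliography}

\end{document}
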